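# ℂP²-stable classification of 4-manifolds beyond finite fundamental groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kasprowski and Teichner proved that closed 4-manifolds with finite fundamental group are classified, up to connected sum with complex projective planes, by their stable quadratic 2-type and Kirby–Siebenmann invariant. We extend this to virtually free groups satisfying a condition on normalisers of finite subgroups. These include all free products of finite groups, with any orientation character. For every finitely presented group we also determine exactly what the stable 2-type detects without the intersection form. It follows that the form cannot be omitted for the Heisenberg group of order 125, which answers a question of Kasprowski, Powell and Teichner.

## 1. Introduction

Manifolds are closed, connected, topological and 4-dimensional unless stated otherwise. Two are *ℂP²-stably homeomorphic* if they become homeomorphic after connected sums with copies of $\pm\mathbb{CP}^2$.

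Let $\pi$ be finitely presented, let $w\colon\pi\to\{\pm1\}$ be a homomorphism, and put $\Lambda=\mathbb Z\pi$ and $N^w=N\otimes\mathbb Z^w$. A *$(\pi,w)$-manifold* is a manifold $M$ with an identification $(\pi_1M,w_1M)=(\pi,w)$ and a twisted fundamental class. The image of this class in $H_4(\pi;\mathbb Z^w)$ is denoted $x_M$.

The *2-type* of $M$ is $(\pi,w,\pi_2M,k_M)$. The *quadratic 2-type* also includes the equivariant intersection form $\lambda_M$. A *stable isomorphism* is an isomorphism after connected sums with copies of $\pm\mathbb{CP}^2$. It is *over $\pi$* if it is the identity on $\pi$.

**Kreck's theorem** ([Kr]; see [KPT, §§1–2]). *Two $(\pi,w)$-manifolds with equal Kirby–Siebenmann invariants are ℂP²-stably homeomorphic if and only if their classes $x_M$ agree modulo $\pm\operatorname{Aut}(\pi,w)$. Every class in $H_4(\pi;\mathbb Z^w)$ is $x_M$ for some smooth $M$.*

### Previous results

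- For finite $\pi$, the stable quadratic 2-type determines $x_M$ modulo $\pm\operatorname{Aut}(\pi,w)$ (Kasprowski–Teichner [KT]).
- The stable 2-type suffices if $\pi$ has one end, or is finite with $H_4(\pi;\mathbb Z^w)$ annihilated by 4 or 6 (Kasprowski–Powell–Teichner [KPT, Theorem A]). The same is asserted there for torsion-free groups; Corollary D corrects that case. Both papers ask whether the intersection form is ever needed for finite groups.
- The quadratic 2-type determines even the homotopy type for many 3-manifold groups, if $w$ is trivial on torsion (Hillman–Kasprowski–Powell–Ray [HKPR]). The virtually free groups covered are free products of cyclic groups and copies of $\mathbb Z\times\mathbb Z/2$.
- The quadratic 2-type does not determine the ℂP²-stable class for $\mathbb Z/5\times\mathbb Z$, as $S^1\times L(5,1)$ and $S^1\times L(5,2)$ show [KPT]. Pavlov [P] obtains a homotopy classification for $\mathbb Z/p\rtimes\mathbb Z$, $p$ an odd prime, by adding a further form.

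### New results

Let $V$ be finitely generated and virtually free. A *Sylow subgroup* of $V$ is a maximal finite $p$-subgroup, for some prime $p$. The normaliser of a finite subgroup of $V$ is finite, two-ended or infinitely-ended.

**Definition.** $(V,w)$ is *admissible* if every Sylow subgroup $P$ with $|P|>2$ satisfies one of the following.

- **(a)** $N_V(P)$ has infinitely many ends.
- **(b)** $N_V(P)$ is finite, and no subgroup of index two in $P$ has a two-ended normaliser. If $w|_P\ne1$, then every cyclic or generalised quaternion subgroup of index two in $P$ has finite normaliser.

The following are admissible:

- all finite groups, and all free products of finitely many finite and infinite cyclic groups, with any $w$ (nontrivial finite subgroups have finite normalisers);
- all groups $G\rtimes F_r$ with $G$ finite and $F_r$ free of rank $r\geq2$, with any $w$ (normalisers of finite subgroups have finite index);
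- all $V$ in which no nontrivial finite subgroup has a two-ended normaliser, provided $w$ is trivial on torsion.

**Theorem A.** *Let $(V,w)$ be admissible, and let $M,M'$ be $(V,w)$-manifolds with equal Kirby–Siebenmann invariants. The following are equivalent.*

1. *$x_M=x_{M'}$ modulo $\pm\operatorname{Aut}(V,w)$.*
2. *$M$ and $M'$ are ℂP²-stably homeomorphic.*
3. *Their quadratic 2-types are stably isomorphic, for some choice of fundamental classes.*

*More generally, let $\pi=V*K$ with $K$ any finitely presented group and $(V,w|_V)$ admissible. If two $(\pi,w)$-manifolds have stably isomorphic quadratic 2-types over $\pi$, then their classes have the same component in $H_4(V;\mathbb Z^w)$.*

The case of finite $V$ is the main theorem of [KT]. Some hypothesis on normalisers is necessary: for oriented manifolds with group $\mathbb Z/5\times F_r$, the equivalence holds exactly when $r\ne1$. We do not claim that it fails for every inadmissible pair.

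Now let $\pi$ be any finitely presented group, with augmentation ideal $I$. Let $E(\pi)$ be the ring of $\Lambda$-endomorphisms of $I$ modulo those factoring through a projective. It acts on $H_n(\pi;N)=\operatorname{Tor}^\Lambda_{n-1}(I,N)$ for $n\ge2$. Let $U(\pi)\le E(\pi)^\times$ consist of the classes induced by isomorphisms $I\oplus\Lambda^r\to I\oplus\Lambda^s$.

By Dunwoody [D], $\pi$ is the fundamental group of a finite graph of groups with finite edge groups $G_e$ and finitely generated vertex groups $G_v$, each finite or one-ended. Put $R_H=\mathbb Z/|H|$ for finite $H$, and $R_H=\mathbb Z$ for one-ended $H$.

**Theorem B.** *Let $\pi$ be any finitely presented group.*

1. *Two $(\pi,w)$-manifolds $M,M'$ have stably isomorphic 2-types over $\pi$ if and only if $x_{M'}\in U(\pi)\,x_M$.*
2. *There is a ring isomorphism*
$$E(\pi)\cong\Big\{(n_v)\in\prod_vR_{G_v}\ :\ n_v\equiv n_{v'}\bmod|G_e|\text{ whenever }e\text{ joins }v\text{ and }v'\Big\}.$$
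3. *For finite $\pi$, the group $U(\pi)$ consists of those $n\in(\mathbb Z/|\pi|)^\times$ for which the ideal $(n,I)\subset\Lambda$ is stably free.*

*In particular $U(\pi)$ is finite, and each stable 2-type contains at most $|U(\pi)|$ ℂP²-stable classes with a given Kirby–Siebenmann invariant.*

**Theorem C.** *For each $r\geq1$ there are $2^r$ smooth oriented manifolds with finite fundamental group and isomorphic 2-types, no two of which are ℂP²-stably homeomorphic. For $r=1$ the group can be the Heisenberg group of order $125$.*

**Corollary D.** *Let $\pi=V*K_1*\dots*K_n$, with $(V,w|_V)$ admissible and each $K_i$ one-ended. Write $x_M=(x_0,x_1,\dots,x_n)$. If $M$ and $M'$ have stably isomorphic quadratic 2-types over $\pi$, then*
$$x_{M'}=(x_0,\pm x_1,\dots,\pm x_n).$$
*If $V$ is free, which covers all torsion-free $\pi$, then the 2-types are stably isomorphic over $\pi$ if and only if $x_{M'}$ has this form, with independent signs.*

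The signs matter. Let $Y$ be an oriented aspherical manifold of signature $\sigma\neq0$, such as a compact complex ball quotient. Both $Y\#Y$ and $Y\#\overline Y$ have $\pi_2=\pi_2(Y\vee Y)=0$, so their quadratic 2-types agree. However, the form $\langle a\cup b,x_M\rangle$ on $H^2(\pi;\mathbb R)$ has signature $2\sigma$ for one and $0$ for the other. They are therefore not ℂP²-stably homeomorphic, contrary to the torsion-free case of [KPT, Theorem A].

**Sources of ideas.** Reducing Theorem B(1) to stable automorphisms of a module is the method of [KPT], where the module is the transpose of $I$. Trace arguments for finite groups are due to Bauer [Ba] and Teichner; see [KT]. The use of finite subgroups acting on the ends of a tree is in the spirit of Crisp [C]. For standard group cohomology we refer to [Br].

## 2. The ring $E(\pi)$

Let $\theta\in H^1(\pi;I)$ be the class of the cocycle $g\mapsto g-1$. Fix a surjection $e\colon F\to I$ with $F$ finitely generated free.

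For any $N$, the map $f\mapsto f_*\theta$ sends $\operatorname{Hom}_\Lambda(I,N)$ onto $H^1(\pi;N)$. Its kernel consists of the maps that extend to $\Lambda$. An endomorphism of $I$ factors through a projective exactly when it factors through $e$. Hence $u\mapsto u_*\theta$ induces
$$E(\pi)\cong\operatorname{coker}\big(H^1(\pi;F)\to H^1(\pi;I)\big).\tag{2.1}$$

Let $H\le\pi$ be finite, or finitely generated and one-ended. Then $H^1(H;-)$ vanishes on free modules. So $H^1(H;I)=\operatorname{coker}(\Lambda^H\to\mathbb Z)=R_H$, generated by $\theta|_H$. Define the *local degree* $u_H\in R_H$ of $u\in E(\pi)$ by
$$u_*\theta|_H=u_H\,\theta|_H .$$
The map $u\mapsto u_H$ is a ring homomorphism. It is compatible with passing to subgroups and conjugates.

**Proof of Theorem B(2).** Consider the Mayer–Vietoris sequence
$$\bigoplus H^0(G_e;I)\xrightarrow{\partial}H^1(\pi;I)\to\bigoplus H^1(G_v;I)\to\bigoplus H^1(G_e;I).$$
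In the corresponding sequence for $F$, the map $\partial$ is onto. Each map $H^0(G_e;F)\to H^0(G_e;I)$ is onto, since its cokernel is $\widehat H^0(G_e;I)=\widehat H^{-1}(G_e;\mathbb Z)=0$. So the image of $H^1(\pi;F)$ in $H^1(\pi;I)$ equals the image of $\partial$. By (2.1), the local degrees identify $E(\pi)$ with the kernel of the last map. ∎

If $\pi=V*K$, then $I=(\Lambda\otimes_VI_V)\oplus(\Lambda\otimes_KI_K)$. Induction of endomorphisms preserves local degrees, so Theorem B(2) gives
$$E(V*K)=E(V)\times E(K).\tag{2.2}$$
This ring acts componentwise on $H_4(V;\mathbb Z^w)\oplus H_4(K;\mathbb Z^w)$.

**Proof of Theorem B(3).** Let $n>0$ be prime to $|\pi|$. Since $n$ is a unit of $E(\pi)$, the map $(n,e)\colon I\oplus F\to I$ is a split surjection. Its kernel is $Q\cong\ker(F\to I/nI)$.

The ideal $(n,I)$ is projective [S]. Apply the horseshoe and Schanuel lemmas to
$$0\to I/nI\to\Lambda/n\Lambda\to\mathbb Z/n\to0 .$$
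They show that $Q\oplus(n,I)$ is stably free. So if $(n,I)$ is stably free, then so is $Q$, and $n\in U(\pi)$.

Conversely, let $n\in U(\pi)$. Then some surjection $(n+e\psi,e')\colon I\oplus\Lambda^r\to I$ has free kernel. So does $(n+e\psi,e',e)$, and hence so does $(n,e',e)$, which differs from it by an automorphism of the source. The preceding argument, with $(e',e)$ in place of $e$, shows that $(n,I)$ is stably free. ∎

## 3. Proof of Theorem B(1)

Write $\underline{\operatorname{Hom}}$ for homomorphisms modulo those factoring through projectives. Call an element of $\underline{\operatorname{Hom}}(L,L')$ a *free equivalence* if it is induced by an isomorphism $L\oplus\Lambda^r\to L'\oplus\Lambda^s$.

The *transpose* of a module with a finite free presentation $d$ is the cokernel of the dual of $d$. We use $w$-twisted duals. Transposition is a duality on finitely presented modules with morphisms $\underline{\operatorname{Hom}}$ [AB].

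Transposition preserves free equivalences. Indeed, after adding copies of the presentation $0\to\Lambda$, a free equivalence becomes an isomorphism. Schanuel's argument, applied twice, lifts it to an isomorphism of presentations after adding copies of $\Lambda\xrightarrow{1}\Lambda$ and $\Lambda\to0$. All three added presentations have free transposes.

We may assume that $M$ and $M'$ are smooth. This can be achieved by connected sum with simply connected manifolds [FQ, §§8.6, 10.4], which changes neither $x_M$ nor the stable 2-type.

Choose handle decompositions with one 0-handle and one 4-handle. After adding cancelling pairs, the 1-handles of $M$ and $M'$ represent the same generators of $\pi$. The two $\Lambda$-chain complexes then have the same $d_1$. Put $J=\ker d_1$ and $T=\operatorname{coker}d_3$. The $k$-invariant of $M$ is the class of the extension
$$0\to\pi_2M\to T\xrightarrow{\rho}J\to0,\qquad \rho=d_2,$$
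in $\operatorname{Ext}^1_\Lambda(J,\pi_2M)=H^3(\pi;\pi_2M)$. Define $\rho'\colon T'\to J$ likewise for $M'$.

**Step 1.** *The 2-types are stably isomorphic over $\pi$ if and only if $\rho h=\rho'$ in $\underline{\operatorname{Hom}}(T',J)$ for some free equivalence $h\colon T'\to T$.*

A stable isomorphism of 2-types gives an isomorphism of the stabilised extensions, and hence such an $h$.

Conversely, stabilise so that $h$ is an isomorphism. Write $\rho h-\rho'=ba$, where $T'\xrightarrow{a}\Lambda^t\xrightarrow{b}J$. Since $\rho'$ and $\rho h$ are onto, $b$ lifts through each. Thus the four maps
$$(\rho',0),\quad(\rho',b),\quad(\rho h,b),\quad(\rho h,0)\colon\ T'\oplus\Lambda^t\to J$$
differ by elementary automorphisms of the source. So the stabilised extensions are isomorphic over $J$.

**Step 2.** Let $d^\natural$ be the differential of the dual handle decomposition of $M$. Then $\operatorname{coker}d_2^\natural=I$, and $d_3$ is the dual of $d_2^\natural$. So $T$ is a transpose of $I$, and
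$$\operatorname{Hom}_\Lambda(T,N)=\ker(d_2^\natural\otimes N^w).$$
The maps factoring through projectives form the image of $\ker d_2^\natural\otimes_\Lambda N^w$. Dividing by them gives a natural isomorphism
$$\Phi_M\colon\underline{\operatorname{Hom}}(T,N)\to\operatorname{Tor}_1^\Lambda(I,N^w)=H_2(\pi;N^w).$$
Dual handles realise Poincaré duality. So, with a suitable sign, $\Phi_M$ sends a 2-cocycle $\alpha$ to the image of $[\alpha]\cap[M]$.

Transposition gives a bijection $E(\pi)\to\underline{\operatorname{Hom}}(T',T)$, $u\mapsto u^{\mathsf t}$. It takes $U(\pi)$ onto the free equivalences, and by construction
$$\Phi_{M'}(\alpha u^{\mathsf t})=u\,\Phi_M(\alpha).$$

The cocycles $\rho$ and $\rho'$ represent the pullbacks of the class $\theta_2\in H^2(\pi;J)$ of $0\to J\to C_1\to C_0\to\mathbb Z\to0$. Hence $\rho u^{\mathsf t}=\rho'$ if and only if
$$u(\theta_2\cap x_M)=\theta_2\cap x_{M'}.$$
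Up to sign, $\theta_2\cap-\colon H_4(\pi;\mathbb Z^w)\to H_2(\pi;J^w)$ is a composite of two connecting isomorphisms in the coefficient variable. It therefore commutes with $u$, and the condition becomes $ux_M=x_{M'}$. Together with Step 1 this proves Theorem B(1).

The last sentence of Theorem B now follows from (1), (2) and Kreck's theorem. ∎

## 4. Proof of Theorem C

Let $p\equiv1\pmod4$ be prime. Let $G_p$ be the Heisenberg group of order $p^3$ and exponent $p$, generated by $a,b$ with $c=[a,b]$ central. Put $W=G_p^{\rm ab}=\mathbb F_p^2$, so that $H^2(G_p;\mathbb Z)=W^*$.

Ganea's exact sequence is
$$W\otimes\langle c\rangle\to H_2(G_p)\to H_2(W)\to\langle c\rangle\to0 .$$
Its first map sends $g\otimes c$ to the torus class of the commuting pair $g,c$. This map is onto, since $H_2(W)$ has order $p$. The Schur multiplier of $G_p$ is $(\mathbb Z/p)^2$ [Ka, §3.3], so the map is an isomorphism.

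For $x\in H_4(G_p;\mathbb Z)$, consider the map of two-dimensional vector spaces
$$b_x\colon W^*\to W\otimes\langle c\rangle,\qquad\alpha\mapsto\alpha\cap x .$$
Take determinants in fixed bases. An automorphism $\phi$ with determinant $d$ on $W$ sends $c$ to $c^d$. Since $b_{\phi_*x}=\phi_*b_x\phi^*$, we obtain
$$\det b_{\phi_*x}=d^4\det b_x,\qquad\det b_{nx}=n^2\det b_x .\tag{4.1}$$

For $g\in\{a,b\}$, let $x_g$ be the image of $[L(p,1)\times S^1]$ under the homomorphism $\mathbb Z/p\times\mathbb Z\to G_p$ sending the generators to $g$ and $c$. Poincaré duality in the lens space gives $b_{x_g}(\alpha)=\alpha(g)\,g\otimes c$, up to a fixed unit. So $x_p:=x_a+x_b$ has $\det b_{x_p}\neq0$.

Suppose $nx_p=\pm\phi_*(n'x_p)$ with $n,n'$ prime to $p$. By (4.1), $n/n'\equiv\pm d^2\pmod p$. This is a square, because $p\equiv1\pmod 4$.

Now take distinct primes $p_1,\dots,p_r\equiv1\pmod4$. Put $G=\prod G_{p_i}$ and
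$$x=(x_{p_i})\in H_4(G;\mathbb Z)=\bigoplus H_4(G_{p_i};\mathbb Z).$$
The map $n\mapsto[(n,I)]$ is, up to sign, Swan's homomorphism $(\mathbb Z/|G|)^\times\to\widetilde K_0(\mathbb ZG)$ [S]. By Ullom [U], its image is annihilated by the Artin exponent of $G$, which divides $|G|$. Since $|G|$ is odd, Theorem B(3) shows that $U(G)$ contains the Sylow 2-subgroup of $(\mathbb Z/|G|)^\times$.

So $U(G)$ surjects onto $\prod\mathbb F_{p_i}^\times/(\mathbb F_{p_i}^\times)^2$. Choose a preimage $n$ of each of these $2^r$ elements, and a smooth manifold realising $nx$.

By Theorem B(1) these manifolds have stably isomorphic 2-types. After adding copies of $\mathbb{CP}^2$, the 2-types are isomorphic. Every automorphism of $G$ preserves each factor, so the classes $nx$ are distinct modulo $\pm\operatorname{Aut}(G)$. Kreck's theorem finishes the proof. ∎

For $G=G_5$, the two classes can be taken to be $x_5$ and $57x_5$.

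## 5. The degree of an isomorphism of quadratic 2-types

Let $M,M'$ be $(\pi,w)$-manifolds whose 2-types are isomorphic over $\pi$. They have 3-connected maps to a common space $B$ with $\pi_iB=0$ for $i\ge3$. Put $A=\pi_2B$. Let $z,z'\in H_4(B;\mathbb Z^w)$ be the images of the fundamental classes. Let $\partial\colon H_4(B;\mathbb Z^w)\to H_3(B;I^w)$ be the connecting map of $0\to I\to\Lambda\to\mathbb Z\to0$.

**Lemma 5.1.** *There is a unit $u\in E(\pi)$ with $\partial z'=u_*\partial z$. It satisfies $x_{M'}=ux_M$.*

*Proof.* Since $H_3(K(A,2);\mathbb Z)=0$, we have $H_3(B;F^w)=0$. The pair $(B,M)$ is 3-connected, so $H_3(B,M;-)=0$ and $H_4(B,M;-)$ is right exact. The exact sequences of the pair therefore give
$$H_3(B;I^w)=\operatorname{coker}\big(H_3(M;F^w)\to H_3(M;I^w)\big).$$
Poincaré duality identifies this with (2.1), taking $\partial z$ to $\pm\theta$. So $\partial z$ is a basis of the $E(\pi)$-module $H_3(B;I^w)$. The same holds for $\partial z'$, which gives $u$.

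Now map to $B\pi$, where $\partial$ is the isomorphism $H_4(\pi;\mathbb Z^w)\cong H_3(\pi;I^w)=\operatorname{Tor}_3^\Lambda(I,\mathbb Z^w)$. This gives $x_{M'}=ux_M$. ∎

For a finite group $P$, call a map of $P$-modules a *$P$-norm* if it equals $\sum_{g\in P}g\psi g^{-1}$ for some additive map $\psi$. Norms form an ideal, and a $P$-norm is a norm for every subgroup of $P$. The identity of a module is a norm if the module is a direct sum of subgroups permuted freely by $P$.

**Proposition 5.2.** *Suppose that $\pi=V*K$ with $V$ virtually free, and that $\lambda_M=\lambda_{M'}$ as forms on $A$. Let $P\le V$ be finite, and let $n\in\mathbb Z$ represent $u_P$. Then $(n-1)\operatorname{id}_A$ is a $P$-norm.*

*Proof.* Let $L$ be a $\mathbb Z$-free $\Lambda$-module and $\zeta\in H_4(B;L^w)$. We have $H_2(B;\Lambda\otimes L)=A\otimes L$, with diagonal action. So cap product with $\zeta$ gives a $\pi$-map
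$$D_\zeta\colon H^2(B;\Lambda)^w\to A\otimes L,$$
natural in $L$. For $L=\mathbb Z$, the maps $D=D_z$ and $D'=D_{z'}$ are the Poincaré duality isomorphisms of $M$ and $M'$.

Represent $u$ by an endomorphism of $I$. Push out $0\to I^{\oplus2}\to\Lambda^2\to\mathbb Z^2\to0$ along $(-u,1)\colon I^{\oplus2}\to I$ to obtain
$$0\to I\to L\xrightarrow{(\epsilon_1,\epsilon_2)}\mathbb Z^2\to0 .$$
The connecting map sends $(z,z')$ to $\partial z'-u_*\partial z=0$. So $(z,z')$ lifts to some $\zeta\in H_4(B;L^w)$.

Over $P$, this extension has class $(-n\theta,\theta)$. It is thus the pullback of $\Lambda\to\mathbb Z$ along $(-n,1)\colon\mathbb Z^2\to\mathbb Z$. Hence $\epsilon_2-n\epsilon_1$ factors $P$-equivariantly through $\Lambda$. It follows that
$$D'-nD=\big(1\otimes(\epsilon_2-n\epsilon_1)\big)D_\zeta$$
factors through $A\otimes\Lambda$. So $D'D^{-1}-n$ is a $P$-norm.

The adjoint of $\lambda_M$ is $\operatorname{ev}\circ D^{-1}$, where $\operatorname{ev}\colon H^2(B;\Lambda)\to\operatorname{Hom}_\Lambda(A,\Lambda)$ has kernel $H^2(\pi;\Lambda)$. Since the forms agree,
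$$D'D^{-1}-1=D'(D^{-1}-D'^{-1})$$
factors through $H^2(\pi;\Lambda)^w$.

Mayer–Vietoris gives $H^2(V;\Lambda)=0$. As $K$ is finitely presented,
$$H^2(\pi;\Lambda)=H^2(K;\Lambda)=H^2(K;\mathbb ZK)\otimes_{\mathbb ZK}\Lambda .$$
This is a direct sum indexed by $K\backslash\pi$, a set on which $P$ acts freely. So $D'D^{-1}-1$ is also a $P$-norm. Subtracting the two norms proves the claim. ∎

## 6. Ends and the second homotopy module

Let $V$ be finitely generated and virtually free. It acts cocompactly, without inversions and with finite stabilisers, on a locally finite tree $X$.

For finite $H\le V$, the fixed set $X^H$ is a nonempty subtree, whose ends are the $H$-fixed ends of $X$. The normaliser $N_V(H)$ acts properly on $X^H$. It acts cocompactly because each vertex stabiliser has only finitely many subgroups. So the number of ends of $N_V(H)$ equals the number of ends of $X$ fixed by $H$.

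For finite $P$ we use the triangulated stable category of $\mathbb Z$-free $\mathbb ZP$-modules of arbitrary rank. Its morphisms are $P$-maps modulo norms. The morphisms $\mathbb Z\to L[i]$ form the group $\widehat H^i(P;L)$. For modules of finite rank, the rank modulo $|P|$ is additive in triangles.

**Proposition 6.1.** *Let $M$ be a smooth $(V,w)$-manifold and $P\le V$ a finite subgroup. Suppose that $m\cdot\operatorname{id}$ is a $P$-norm on $A=\pi_2M$.*

1. *If $P$ fixes infinitely many ends of $X$, then $|P|$ divides $m$.*
2. *If $q$ divides $|P|$ and the length of every $P$-orbit of ends, then $|P|$ divides $mr$ for some integer $r\equiv-2\pmod q$.*

*Proof.* The trace of a $P$-norm on a lattice of finite rank is divisible by $|P|$. If $V$ is finite, then $A$ is a lattice of rank $|V|\chi(M)-2$, and we are done.

Assume that $V$ is infinite. Poincaré duality and $H^1(V;\mathbb ZV)=H^1_c(X)$ give
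$$\mathcal H:=H_3(\widetilde M)\cong\big(C(\partial X,\mathbb Z)/\mathbb Z\big)^w,$$
where $C(\partial X,\mathbb Z)$ denotes the locally constant functions on the space of ends.

*Decomposing $\mathcal H$.* Root $X$ at a $P$-fixed vertex. Call an edge *good* if its stabiliser in $P$ fixes an end beyond it. Along a ray from the root, the stabilisers decrease and eventually equal the stabiliser of the end. So all sufficiently distant edges on the ray are good.

Given $d$, take on each ray the first good edge at distance at least $d$. The sets of ends beyond these edges form an invariant clopen partition $S$ of $\partial X$, which is finite by compactness. Since the edges are good, $\partial X\to S$ has an equivariant section.

Letting $d$ grow, we obtain successively finer partitions $S_1,S_2,\dots$ with $C(\partial X,\mathbb Z)=\bigcup\mathbb Z^{S_j}$. Each map $S_{j+1}\to S_j$ has an equivariant section. The functions vanishing on its image form a complement to $\mathbb Z^{S_j}$ in $\mathbb Z^{S_{j+1}}$. Therefore
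$$\mathcal H\cong(\mathbb Z^{S_1}/\mathbb Z)^w\oplus\bigoplus_i\mathbb Z[P/H_i]^w .$$
Each $P/H_i$, and each orbit in $S_1$, is isomorphic to an orbit of ends. In case (1), the number of fixed points in $S_j$ is unbounded, so infinitely many $H_i$ equal $P$.

*Decomposing $A$.* The module $A$ is finitely generated, since $V$ is of type $FP_\infty$. It embeds in its $\mathbb ZV$-dual, since $H^2(V;\mathbb ZV)=0$. So it is $\mathbb Z$-free.

Let $Z_i$ and $B_i$ be the cycles and boundaries in $C_*(\widetilde M)$. Since $H_1(\widetilde M)=H_4(\widetilde M)=0$, we have $Z_2\simeq\mathbb Z[-3]$ and $B_2\simeq Z_3[1]\simeq\mathcal H[1]$ in the stable category. This gives a triangle
$$\mathcal H[1]\xrightarrow{\xi}\mathbb Z[-3]\to A\to\mathcal H[2].$$

The restriction $\xi_i$ of $\xi$ to the $i$-th summand lies in the finite group $\widehat H^{-4}(H_i;\mathbb Z^w)$. So only finitely many pairs $(H_i,\xi_i)$ occur. Keep one summand for each pair. Replace every other summand by the antidiagonal in its sum with the kept summand of the same type.

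This gives $\mathcal H=L\oplus L'$, where $L$ consists of $(\mathbb Z^{S_1}/\mathbb Z)^w$ and the kept summands, and $\xi$ vanishes on $L'[1]$. Consequently
$$A\simeq A_0\oplus L'[2],$$
where $A_0$ is a lattice of finite rank $r\equiv\operatorname{rank}L-1\pmod{|P|}$. Multiplication by $m$ is stably zero on both summands.

In case (1), $L'$ has a summand $\mathbb Z^w$, so $|P|$ divides $m$. In case (2), $\operatorname{rank}L\equiv-1\pmod q$, so $r\equiv-2\pmod q$. Taking the trace on $A_0$ shows that $|P|$ divides $mr$. ∎

## 7. The prime 2

At the prime 2, Proposition 6.1 leaves an ambiguity of $|P|/2$ in the local degree. We show that this ambiguity acts trivially on $H_4$. Write $\epsilon$ for the augmentation of a permutation module.

**Lemma 7.1.** *Let $P$ be a finite 2-group of order at least 4 with a character $w$. Let $S$ be a nonempty finite $P$-set without fixed points. If $w\neq1$, assume that no stabiliser is a cyclic or generalised quaternion subgroup of index two.*

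*Put $\Delta=\ker(\epsilon\colon\mathbb Z[S]\to\mathbb Z)$. Let $\kappa\colon\mathbb Z[S]\to\mathbb ZP$ be a $P$-map with $\epsilon\kappa=\frac{|P|}2\epsilon$. Then*
$$\kappa_*\colon H_3(P;\Delta^w)\to H_3(P;I_P^w)$$
*is zero.*

*Proof.* Work in the stable category, where $I_P\simeq\mathbb Z[-1]$. An element of $H_3(P;\Delta^w)$ is a morphism $y\colon\mathbb Z^w[4]\to\Delta$. Suppose $\kappa y\ne0$. By Tate duality there is $\beta\colon\mathbb Z[-1]\to\mathbb Z^w[4]$, that is, $\beta\in H^5(P;\mathbb Z^w)$, with $\kappa y\beta\ne0$.

Since $H^1(P;\mathbb Z[S])=0$, every 1-cocycle in $\Delta$ has the form $g\mapsto(g-1)a$ with $a\in\mathbb Z[S]$. All orbits have even length, so the parity of $\epsilon(a)$ depends only on the cohomology class. The map $\kappa_*$ sends this class to $\epsilon(a)|P|/2\in H^1(P;I_P)=\mathbb Z/|P|$. Thus $y\beta$ is an *odd* class. We show that this is impossible.

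Oddness is preserved by maps of $P$-sets without fixed points. So if $w=1$, we may push $y$ forward and assume that $S$ has exactly one orbit $P/H$ for each subgroup $H$ of index two, and no other orbits.

*Step 1: an orbit of length two.* The nontrivial normal subgroup $\ker w$ contains a central involution $\tau$ of $P$. Put $C=\langle\tau\rangle$, and let $\bar I$ be the augmentation ideal of $\mathbb Z[P/C]$. There is a triangle
$$\mathbb Z[P/C][-1]\to\mathbb Z[-1]\to\bar I\to\mathbb Z[P/C].\tag{7.1}$$
The restriction of $\beta$ to $C$ lies in $H^5(C;\mathbb Z)=0$. By Shapiro's lemma and (7.1), $\beta$ factors through some $\beta'\colon\bar I\to\mathbb Z^w[4]$.

Represent $y\beta'$ by a homomorphism $\gamma\colon\bar I\to\Delta$. Then $y\beta$ is represented by the cocycle
$$g\mapsto\gamma(\bar g-1)=(g-1)a,\qquad\epsilon(a)\text{ odd}.$$
In particular $\tau a=a$. Choose an orbit $O\subset S$ on which the component $a_O$ has odd augmentation. The central element $\tau$ acts on $O$ either freely or trivially, and a free action would make $\epsilon(a_O)$ even. So it acts trivially.

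Let $y_O\colon\mathbb Z^w[4]\to\mathbb Z[O]$ be the component of $y$. Applying $\widehat H^0(C;-)$ to $y_O\beta'$ gives $P$-maps
$$\bar I/2\bar I\to\mathbb F_2\to\mathbb F_2[O].$$
Let $\chi(g)\in\mathbb F_2$ be the image of $\bar g-1$, and let $v\in\mathbb F_2[O]^P$ be the image of $1$. Then
$$(g-1)a_O\equiv\chi(g)\,v\pmod 2 .$$

Since $|O|$ is even and $\epsilon(a_O)$ is odd, $a_O$ is not invariant modulo 2. So $v=\sum_{s\in O}s$, and $\chi(g)=1$ for some $g$. Such a $g$ interchanges the points with odd and even coefficient in $a_O$. Hence $|O|/2$ is odd. Thus $O=P/H$ with $[P:H]=2$, and $\chi(g)=1$ exactly when $g\notin H$.

*Step 2: the stabiliser.* By Shapiro's lemma, $y_O$ is an element of $H_3(H;\mathbb Z^w)$. Since $v\ne0$, its transfer to $H_3(C;\mathbb Z)=H_3(C;\mathbb F_2)$ is nonzero.

The mod 2 homology transfer from $C\times\mathbb Z/2$ to $C$ is zero. Indeed, its composite with the injective map induced by inclusion is multiplication by 2. So $\tau$ is the only involution of $H$, and $H$ is cyclic or generalised quaternion. If $w\ne1$, this contradicts the hypothesis.

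*Step 3: the case $w=1$.* Suppose $g\notin H$ and $g^2\ne1$. Then $\tau\in\langle g\rangle$. Since $H^5(\langle g\rangle;\mathbb Z)=0$, the triangle (7.1) shows that $\beta'$ extends to $\mathbb Z[P/C]$ over $\langle g\rangle$. So $\bar I/2\bar I\to\mathbb F_2$ extends to a $g$-invariant functional on $\mathbb F_2[P/C]$. This forces $\chi(g)=0$, a contradiction.

Thus every element outside $H$ is an involution, and so acts on $H$ by inversion. Hence $H$ is cyclic, say of order $n$, and $P$ is dihedral of order $2n$. The class $y_O$ generates $H_3(H;\mathbb Z)$, since its transfer to $C$ is nonzero. Since $\epsilon y=0$, its image in $H_3(P;\mathbb Z)$ is a sum of classes from the other two subgroups of index two.

If $n=2$, this is impossible. The three subgroups of order two give independent classes in $H_3((\mathbb Z/2)^2;\mathbb F_2)$. To see this, evaluate $s^3$, $t^3$ and $s^2t$ on them, where $s,t$ is a basis of $H^1$.

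If $n\ge4$, the image of $y_O$ has order $n$, because the second Chern class of the standard two-dimensional representation of $P$ restricts to a generator of $H^4(H;\mathbb Z)$. The other two subgroups are dihedral of order $n$. Their third homology $\mathbb Z/(n/2)\oplus(\mathbb Z/2)^2$ has exponent $n/2$. This is again a contradiction. ∎

**Proposition 7.2.** *Let $P$ be a Sylow 2-subgroup of $V$ with $|P|>2$ that satisfies (b). There is $\delta^P\in E(V)$ which annihilates $H_4(V;\mathbb Z^w)$, has local degree $|P|/2$ at $P$, and has local degree $0$ at every Sylow subgroup not conjugate to $P$.*

*Proof.* Choose a $P$-fixed vertex $o$. Choose a ball $X_0$ about $o$ containing $X^H$ for every $H\le P$ with finite normaliser. Let $S$ be the disjoint union of one free orbit and the set of edges with exactly one endpoint in $X_0$. By (b), $S$ satisfies the hypotheses of Lemma 7.1. Define $\kappa$ on each orbit $P/H$ by
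$$H\longmapsto\frac{|P|}{2|H|}\sum_{h\in H}h.$$

Define a $P$-map $r\colon V\to S$ as follows. If $go\notin X_0$, let $r(g)$ be the edge through which the path from $o$ to $go$ leaves $X_0$. Map the finitely many other elements equivariantly to the free orbit. Extend $r$ linearly, so that $r(I_V)\subset\Delta$.

For fixed $h\in V$, the distance from $go$ to $gho$ is independent of $g$. So $r(gh)=r(g)$ for all but finitely many $g$. Hence
$$\delta^P(i)=\sum_{gP\in V/P}g\,\kappa r(g^{-1}i),\qquad i\in I_V,$$
is a finite sum, and defines a $V$-endomorphism of $I_V$. It factors as
$$I_V\to\mathbb ZV\otimes_P\Delta\xrightarrow{1\otimes\kappa}\mathbb ZV\otimes_PI_P\to I_V .$$
By Shapiro's lemma and Lemma 7.1, it annihilates $H_3(V;I_V^w)=H_4(V;\mathbb Z^w)$.

Let $Q$ be a Sylow subgroup, and group the terms of $\delta^P$ by double cosets $QgP$. Only finitely many groups of terms are nonzero on $I_Q$. Each is a $Q$-map $\mathbb ZV\to\mathbb ZV$ that multiplies the augmentation by
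$$[Q:Q\cap gPg^{-1}]\,\frac{|P|}2=|Q|\,\frac{[gPg^{-1}:Q\cap gPg^{-1}]}2 .$$
This number is its contribution to the local degree at $Q$. It is divisible by $|Q|$ unless $gPg^{-1}\le Q$, and in that case $gPg^{-1}=Q$ by maximality.

For $Q=P$ the total is therefore $[N_V(P):P]\,|P|/2$. The index is odd, since $P$ is a maximal 2-subgroup of the finite group $N_V(P)$. ∎

## 8. Proofs of Theorem A and Corollary D

**Proof of Theorem A.** Conditions (1) and (2) are equivalent by Kreck's theorem, and (2) implies (3) by definition. An isomorphism as in (3) is over $V$ after changing the identification of $\pi_1M'$. So the final assertion with $K=1$ gives (3)⇒(1). It remains to prove that assertion.

Stabilise so that the quadratic 2-types are isomorphic over $\pi=V*K$. Lemma 5.1 gives a unit $u$ with $x_{M'}=ux_M$. Let $\delta\in E(V)$ be the first component of $u-1$ under (2.2). We must show that $\delta$ annihilates the $V$-component of $x_M$.

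Choose smooth manifolds $M_V$ and $M_K$ realising the two components of $x_M$. By Theorem B(1), $\pi_2M$ is stably isomorphic to $\pi_2(M_V\#M_K)=\pi_2(M_V\vee M_K)$. This has $\pi_2M_V$ as a direct summand over $V$.

Let $P$ be a Sylow $p$-subgroup of $V$, and let $m\in\mathbb Z$ represent $\delta_P$. By Proposition 5.2, multiplication by $m$ is a $P$-norm on $\pi_2M$, and hence on $\pi_2M_V$. We apply Proposition 6.1 to $M_V$.

- If $|P|\le2$, then $\delta_P=0$, because $u_P$ is a unit.
- In case (a), Proposition 6.1(1) gives $\delta_P=0$.
- In case (b) with $p$ odd, $P$ fixes no end. Proposition 6.1(2) with $q=p$ gives $\delta_P=0$.
- In case (b) with $p=2$, suppose first that a subgroup $H$ of index two fixes an end. Its normaliser is not two-ended, so $H$ fixes infinitely many ends. Proposition 6.1(1) for $H$ shows that $|P|/2$ divides $m$. If there is no such $H$, every orbit of ends has length divisible by 4, and Proposition 6.1(2) with $q=4$ gives the same conclusion. So $\delta_P\in\{0,|P|/2\}$.

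By Theorem B(2), an element of $E(V)$ is determined by its local degrees at finite subgroups, and hence by those at Sylow subgroups. Therefore
$$\delta=\sum_P\delta^P,$$
where $P$ runs over the finitely many conjugacy classes of Sylow 2-subgroups with $\delta_P\ne0$. By Proposition 7.2, each term annihilates $H_4(V;\mathbb Z^w)$. ∎

**Proof of Corollary D.** By (2.2) and Theorem B(2), $E(\pi)=E(V)\times\mathbb Z^n$, acting componentwise. Theorem B(1) shows that the components $x_1,\dots,x_n$ change only by signs. Theorem A shows that $x_0$ is unchanged.

If $V$ is free, then $E(V)=0$. Each element of $\{\pm1\}^n$ is induced by an automorphism of $I$ that changes the signs of the corresponding direct summands. So $U(\pi)=\{\pm1\}^n$, and Theorem B(1) gives the equivalence. ∎
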